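\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\ep}{\varepsilon}
\title{\bf A closing lemma for typical Mather sets and its application to the vanishing discount rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the rate of the vanishing discount process for a Tonelli Hamiltonian on $\T^n$ with H\"older continuous second derivatives and a typical potential. If $2<r\le 25/12$, then for almost every potential of class $C^r$, in the sense of prevalence, the error is exactly of order $\ep$, in every dimension. For every $r>2$ we obtain an algebraic rate whose exponent is independent of $n$. Nothing is assumed about the minimizing dynamics. The main step is a closing lemma: almost surely, the Mather set contains closed pseudo-orbits with total error $\delta$ and period at most $\delta^{-(r-3/2)-o(1)}$.

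\medskip
\noindent{\bf AMS subject classifications:} 35B40, 37J51, 37C20, 49L25
\end{abstract}

\section{Introduction}
This paper concerns the Hamilton-Jacobi equation with a potential $V$ and a vector $c\in\R^n$,
\begin{equation}\label{HJ}
H(x,c+v_x)=V(x)+h\qquad\mbox{in }\T^n,
\end{equation}
where $h=h(c,V)$ is the only constant for which a viscosity solution exists, and its discount approximation
\begin{equation}\label{dHJ}
\ep v^\ep+H(x,c+v^\ep_x)=V(x)+h\qquad\mbox{in }\T^n.
\end{equation}
We assume throughout that

(H1) $H:\T^n\times\R^n\to\R$ is $C^2$, with locally H\"older second derivatives,\\
\indent(H2) $H_{pp}$ is positive definite,\\
\indent(H3) $H(x,p)/|p|\to\infty$ uniformly as $|p|\to\infty$.

As $\ep\to0+$, the solution $v^\ep$ of \eqref{dHJ} converges uniformly to a particular solution $v^\ast$ of \eqref{HJ} \cite{DFIZ}, \cite{MT}. Mitake and Soga \cite{MS} asked for the rate. They obtained error estimates in two cases where the minimizing dynamics is known in advance: one-dimensional problems with hyperbolic equilibria, and KAM tori. Ni \cite{Ni} has shown that the error is $O(\ep)$ if the Aubry set is a single hyperbolic equilibrium or periodic orbit, and that in general the convergence can be arbitrarily slow.

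This leaves the question of the rate for a typical potential. Du, Su and Thieullen \cite{DST} proved Ma\~n\'e's conjecture in the $C^2$ topology, so Ni's estimate applies on an open and dense subset of $C^2(\T^n)$. Such a set may still have small probability. We consider \emph{almost every} potential. Following \cite{HSY}, a Borel set in $C^r(\T^n)$ is \emph{prevalent} if some compactly supported Borel probability measure gives full mass to all of its translates.

The first goal is to find the typical rate exactly. We prove the following for every $n$, $H$ and $c$ (Theorem \ref{linear}).
\begin{enumerate}
\item[(A)] {\it Let $2<r\le25/12$. For a prevalent $V\in C^r(\T^n)$ there is $C>0$ such that, for all small $\ep$,}
$$C^{-1}\ep\le\|v^\ep-v^\ast\|_{C^0(\T^n)}\le C\ep.$$
\end{enumerate}
The second goal is a rate that does not deteriorate with the dimension, for potentials of any finite smoothness above $C^2$ (Theorem \ref{algebraic}).
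\begin{enumerate}
\item[(B)] {\it Let $r>2$. For a prevalent $V\in C^r(\T^n)$ we have $\|v^\ep-v^\ast\|_{C^0(\T^n)}=O(\ep^\gamma)$ for every}
$$\gamma<\gamma_r:=\frac{2}{2r+1}\min\Big\{1,\frac4{r+1}\Big\}.$$
\end{enumerate}
Both results rest on a statement about the dynamics (Theorem \ref{closing}).
\begin{enumerate}
\item[(C)] {\it Let $r>2$ and $\sigma>r-3/2$. For almost every $V\in C^r(\T^n)$ and all small $\delta$, the Mather set contains a closed pseudo-orbit whose jumps add up to at most $\delta$ and whose period lies in $[1,\delta^{-\sigma}]$.}
\end{enumerate}
The pigeonhole principle gives such a statement only with an exponent depending on $n$. The proofs proceed in three stages.
\begin{enumerate}
\item[(i)] The minimal action is concave in $V$. For almost every $V$, this bounds the sum of its second differences in the directions of bump functions of width $\rho$.
\item[(ii)] If no orbit returned $\rho$-close to itself for a long time, that bound would make the second variation of the action strongly positive along most orbit segments. An entropy argument then shows that neighboring orbits nearly coincide, and we deduce that the Mather set contains a periodic orbit. This proves (C).
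\item[(iii)] By (C), the Mather measure is concentrated on few bumps. In the range of (A), this implies that time integrals along minimizing curves stay within a bounded distance of their mean values.
\end{enumerate}
The number $25/12$ comes from the condition $(r+1)(2r+1)<16$ in our estimates and is not claimed to be optimal. We do not obtain the linear rate for larger $r$, and we do not treat $r=2$. We neither prove nor use that a typical Mather set is periodic.

We now mention the sources of some of our tools. The use of concavity in $V$ goes back to Ma\~n\'e \cite{Mane}. Its quantitative form in stage (i) is akin to the isolation lemmas of smoothed analysis \cite{BV}. Random expansions of the potential were used for shift spaces in \cite{BZ}, \cite{DLZ} and \cite{HKL}; the last of these proves prevalence of periodic optimization and also exploits the fact that nearly optimal orbits have nearly equal visit frequencies. Approximation rates by periodic orbits were studied for shifts in \cite{BQ}. Evans and Gomes \cite{EG} used second derivatives of the effective Hamiltonian to control minimizers, and \cite{SZZ} treats the stability of Mather measures on quasi-periodic tori. Lemma \ref{decay} is an estimate of Agmon type. The reduction of the error to time integrals of $v^\ast$ is that of \cite{DFIZ} and \cite{Ni}.

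Section 2 recalls weak KAM theory and carries out stage (i). Section 3 proves the closing lemma, and Section 4 derives the error estimates.

\section{Weak KAM theory with a random potential}
\subsection{Viscosity solution and minimizing measure}
Fix $c$ and $r>2$, and let $L$ be the Legendre transform of $H$. For $V\in C^r(\T^n)$ put
$$L^V:=L(x,\xi)-c\cdot\xi+V(x),\qquad\Lambda(V):=-h,\qquad\LL:=L^V+h.$$
The second derivatives of $\LL$ are locally $\theta$-H\"older for some $\theta\in(0,1]$. Constants $C$ may change from line to line. They never depend on a scale or on a curve, but they may depend on $V$ once $V$ has been fixed. We use the following known facts \cite{Fathi}, \cite{Mane}, \cite{DFIZ}, \cite{Bernard}.

\begin{enumerate}
\item[(W1)] $\Lambda(V)$ is the minimum of $\int L^Vd\nu$ over all holonomic measures. These are the probability measures on $\T^n\times\R^n$ of finite action with $\int\varphi_x\cdot\xi\,d\nu=0$ for all $\varphi\in C^1(\T^n)$. They include the occupation measures of closed curves. The minimizers, called Mather measures, are invariant under the Euler-Lagrange flow and lie on the graph $\xi=H_p(x,c+v_x(x))$ of any solution $v$ of \eqref{HJ}. In particular they have energy $h$. We identify them with their projections to $\T^n$ and write $\M\subset\T^n$ for the Mather set.
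\item[(W2)] A solution $v$ of \eqref{HJ} is semiconcave, and its Lipschitz constant is bounded in terms of $\|V\|_{C^0}$. Every absolutely continuous $\gamma:[s,t]\to\T^n$ satisfies
$$A_v(\gamma):=\int_s^t\LL(\gamma,\gamma')-v(\gamma(t))+v(\gamma(s))\ge0.$$
Each $x$ is the endpoint of a curve on $(-\infty,0]$ along which $A_v=0$. Also, $v^\ep(x)$ is the minimum of $\int_{-\infty}^0e^{\ep s}\LL(\gamma,\gamma')\,ds$ over curves with $\gamma(0)=x$. All these minimizing curves have uniformly bounded speed.
\item[(W3)] For each solution $v$ there is a $C^{1,1}$ subsolution $u\le v$ with $u=v$ on $\M$.
\end{enumerate}
We fix such $v$ and $u$, define $A_u\ge0$ in the same way, and put $E(\nu):=\int\LL\,d\nu\ge0$ for holonomic $\nu$. By semiconcavity,
\begin{equation}\label{vu}
0\le v-u\le C\,{\rm dist}(\cdot,\M)^2.
\end{equation}
The vector field $X:=H_p(x,c+u_x)$ is Lipschitz. On $\M$ its flow $\phi_t$ is the projected Euler-Lagrange flow, and $A_u=0$ along these orbits. By (H2) and (H3),
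\begin{equation}\label{nearX}
\int_s^t|\gamma'-X(\gamma)|\le C\big(\sqrt{A_u(\gamma)}+A_u(\gamma)\big)\qquad\mbox{if }t-s\le2.
\end{equation}

A \emph{cycle} is a finite cyclic sequence of absolutely continuous arcs, of total duration $T\ge1$, in which each jump from one arc to the next starts or ends in $\M$.

\begin{Lem}\label{glue}
Let $\gamma$ be a cycle, $A$ the sum of $A_u$ over its arcs, and $J$ the total length of its jumps. There is a closed curve $\hat\gamma$ of period $T$, equal to $\gamma$ except within time $2$ of a jump, such that
$$\int_0^T\LL(\hat\gamma,\hat\gamma')\le C(A+J^2),\qquad\int_0^T|\hat\gamma-\gamma|\le C\sqrt{T(A+J^2)}.$$
If $A=0$, then $|\hat\gamma'|\le C$ and $|\hat\gamma-\gamma|\le CJ$.
\end{Lem}
\begin{proof}
Cut the time circle into blocks of length between $1$ and $2$, with no jump at an endpoint. Let $A_i,J_i$ be the contributions of the $i$-th block. Suppose that this block contains a jump. By \eqref{nearX} and Gronwall's inequality, $\gamma$ stays there within $\eta_i:=C\min\{1,J_i+\sqrt{A_i}\}$ of an orbit $y(t)$ in $\M$. Replace $\gamma$ on the block by $y+w$, where $w$ is affine, $|w|+|w'|\le C\eta_i$, and the endpoints are unchanged. Since $y$ is an extremal with $\LL_\xi(y,y')=u_x(y)$ and $u\in C^{1,1}$, the terms of first order in $w$ cancel in $A_u(y+w)$. Hence $A_u(y+w)\le C\eta_i^2$. Now sum over the blocks.
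\end{proof}

\subsection{Random potential}
Let $\psi\ge0$ be the tensor product of centered cardinal B-splines of an odd degree greater than $r+1$. It has compact support, and
\begin{equation}\label{reproduce}
\sum_{k\in\Z^n}\psi(x-k)=1,\qquad\sum_{k\in\Z^n}k\,\psi(x-k)=x.
\end{equation}
For $j\ge j_0$, with $j_0$ large, put $\rho_j:=2^{-j}$ and $\psi_{jk}(x):=\psi(2^jx-k)$ on $\T^n$, where $k\in(\Z/2^j\Z)^n$. We call these the bumps of level $j$, or of scale $\rho_j$. Their supports have diameter at most $C_0\rho_j$, for some $C_0\ge4$. For probability measures we write
$$\nu_{jk}:=\int\psi_{jk}\,d\nu,\qquad\|\nu-\mu\|_j:=\sum_k|\nu_{jk}-\mu_{jk}|,$$
and we omit $j$ when the level is clear.

Let $f\in C^{1,1}(\T^n)$. By \eqref{reproduce}, $\sum_kf(\rho_jk)\psi_{jk}$ approximates $f$ within $C\rho_j^2\|f\|_{C^{1,1}}$. The spline spaces are nested, and the coefficients of a spline are bounded by a constant times its supremum \cite{deBoor}. Telescoping from any fixed level $j_1$ therefore gives
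\begin{equation}\label{expand}
\Big|\int f\,d(\nu-\mu)\Big|\le C(j_1)\|f\|_{C^{1,1}}\sum_{j\ge j_1}\rho_j^2\|\nu-\mu\|_j.
\end{equation}

Let $\omega_{jk}$ be independent random variables with density $\frac12e^{-|s|}$. Fix an arbitrary $V_0\in C^r(\T^n)$ and set
\begin{equation}\label{random}
V:=V_0+\sum_{j\ge j_0}W_j,\qquad W_j:=a_j\sum_k\omega_{jk}\psi_{jk},\qquad a_j:=j^{-3}\rho_j^r.
\end{equation}
Almost surely $\max_k|\omega_{jk}|=O(j)$, so the series converges in $C^r$. From now on, ``almost surely'' refers to \eqref{random}. The law of $\sum W_j$ is tight and does not depend on $V_0$. Conditioning it on a compact set shows that a Borel property which holds almost surely for every $V_0$ is prevalent.

\subsection{Second differences of the minimal action}
Fix a level $j$ and freeze the coefficients of all other levels. Let $\CC$ be a nonempty set of holonomic measures that does not depend on $\omega=(\omega_{jk})_k$. The function
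$$\Lambda_\CC(\omega):=\inf_{\nu\in\CC}\int L^Vd\nu$$
is concave and Lipschitz. Let $a_jp_k$ be its right derivative in $\omega_k$. Then $0\le p_k\le1$, and $p_k$ is nonincreasing in $\omega_k$. For almost every $\omega$ the function $\Lambda_\CC$ is differentiable, and then $p_k$ is the limit of $\nu_k$ along every minimizing sequence. For $0<m\le1$ define
$$p_k^m:=\min\{p_k,m\},\qquad D_k^m:=\sup_{0<|\lambda|\le1}\frac{|p^m_k(\omega+\lambda e_k)-p^m_k(\omega)|}{|\lambda|}.$$

\begin{Lem}\label{weak}
For all $y>0$ we have $\PP(D_k^m>y)\le Cy^{-1}\,\EE[-{\rm sgn}(\omega_k)\,p_k^m]$, with an absolute constant $C$.
\end{Lem}
\begin{proof}
Freeze all coordinates except $s=\omega_k$, and let $\pi:=-dp_k^m$, a positive measure on $\R$. By the Hardy-Littlewood inequality, the set $\{s\in[i,i+1]:D_k^m>y\}$ has length at most $C\pi([i-1,i+2])/y$. Summing against the density and integrating by parts gives
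$$\PP(D^m_k>y)\le\frac Cy\int e^{-|s|}d\pi=\frac Cy\int-{\rm sgn}(s)\,e^{-|s|}p_k^m\,ds.\qedhere$$
\end{proof}

When the Mather measure $\mu$ is unique, we put
$$\Phi(g):=\Lambda(V)+\int g\,d\mu-\Lambda(V+g)\ge0.$$

\begin{Prop}\label{trace}
Almost surely the Mather measure $\mu$ is unique, and there are numbers $K_{jk}\ge0$ with
\begin{equation}\label{Phi}
\Phi(\lambda\psi_{jk})\le K_{jk}\lambda^2\qquad\mbox{for }|\lambda|\le a_j
\end{equation}
such that the following hold for all large $j$.
\begin{enumerate}[{\rm(i)}]
\item $\sum_kK_{jk}\le j^4/a_j$.
\item If $\M$ contains no equilibrium, then $\sum_kK_{jk}\le j^4\rho_j^{1/2}/a_j=j^7\rho_j^{1/2-r}$.
\end{enumerate}
\end{Prop}
\begin{proof}
First let $\CC$ consist of all holonomic measures. Almost surely, at every level, each Mather measure satisfies $\mu_k=p_k$. So the Mather measure is unique by \eqref{expand} and (W1). Integrating $p_k$ shows that \eqref{Phi} holds with $K_{jk}:=D^1_k/a_j$.

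Suppose that $\sum_k\PP(D^1_k>y)\le G/y$ for all $y>0$. Since there are $2^{nj}$ indices, $\EE\sum_k\min\{D_k^1,j^2G\}\le CjG$. It follows that
\begin{equation}\label{sumD}
\PP\Big(\sum_kD_k^1>Cj^3G\Big)\le2j^{-2}.
\end{equation}
As $\sum_kp_k=1$, Lemma \ref{weak} allows $G=C$. The Borel-Cantelli lemma gives (i).

For (ii), fix an integer $K$ and write $\rho=\rho_j$ and $\tilde V=V-W_j$. Assume that $\|\tilde V\|_{C^2}\le K$. Let $\mathcal Y$ be the set of $C^2$ curves $y:[0,1]\to\T^n$ with $1/K\le|y'|\le K$ which solve the Euler-Lagrange equation of $L^{\tilde V}$ up to an error of size at most $\rho$. Put $b_k(y):=\int_0^1\psi_k(y)\,dt$. A curve in $\mathcal Y$ meets at most $C/\rho$ supports and spends time at most $C\rho$ near each. Hence, in the Euclidean norm,
$$|b(y)|\le C\rho^{1/2},\qquad|b(y)-b(\tilde y)|\le C\rho^{-1/2}\|y-\tilde y\|_{C^0}.$$
Two curves in $\mathcal Y$ whose initial data are $\rho$-close are $C\rho$-close in $C^1$. So for $\alpha\le1$ the set $\mathcal Y$ is covered by $\exp(C(j+1/\alpha))$ balls of radius $\alpha\rho$ in $C^0$. Dudley's entropy bound for Rademacher sums \cite{LT} gives
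$$\EE\sup_{y\in\mathcal Y}\sum_k-{\rm sgn}(\omega_k)\,b_k(y)\le C\rho^{1/2}\int_0^1\sqrt{j+1/\alpha}\;d\alpha\le C\sqrt{j\rho}.$$
Now let $\CC$ consist of the holonomic measures for which $(\nu_k)_k$ lies in the closed convex hull of $b(\mathcal Y)$, provided that there are any. Then $(p_k)_k$ lies in this hull for almost every $\omega$, and \eqref{sumD} holds for this class with $G=C\sqrt{j\rho}$. Thus, almost surely, for every $K$ and all large $j$, this class has $\sum_kD^1_k\le j^4\rho^{1/2}$.

If $\M$ contains no equilibrium, then $\Lambda(V)<\min L^V(\cdot,0)$. On the critical energy level the speed is then bounded away from $0$ and $\infty$, uniformly for potentials near $V$. Moreover $\|W_j\|_{C^1}\le\rho_j$ for large $j$, even if one coefficient is changed by at most $2$. So, for a suitable $K$ and all large $j$, the Mather measures of these modified potentials belong to $\CC$. Hence $\CC$ yields the same numbers $D_k^1$ as the class of all holonomic measures.
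\end{proof}

\section{Closing lemma for the Mather set}
\subsection{Pseudo-orbit}
A \emph{pseudo-orbit} is a finite concatenation of arcs of orbits in $\M$. A \emph{$\delta$-loop} is a cyclic pseudo-orbit of period $P\ge1$ whose jumps have total length at most $\delta$. Let $R(\delta)$ be the infimum of the periods of $\delta$-loops. It is finite by recurrence, and nonincreasing in $\delta$.

\begin{Thm}\label{closing}
Let $V$ satisfy the conclusions of Proposition \ref{trace}, and let $\sigma>r-3/2$. Then $R(\delta)\le\delta^{-\sigma}$ for all small $\delta$.
\end{Thm}

If $\M$ contains an equilibrium or a periodic orbit, then $R$ is bounded. We assume in the rest of this section that it contains neither. By compactness, $R(\delta)\to\infty$ as $\delta\to0$, and $|\phi_tx-x|\ge|t|/C$ for $x\in\M$ and $|t|\le1$. Consequently, if a pseudo-orbit $z$ has total jump $J$ on $[s,t]$ and $d=|z(t)-z(s)|$, then
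\begin{equation}\label{simple}
t-s<R(J+d)\quad\Longrightarrow\quad t-s\le C(J+d).
\end{equation}
Indeed, the hypothesis forces $t-s<1$, and then $z(t)=\phi_{t-s}z(s)+O(J)$.

Let $|\lambda|\le a_j$, and let $\chi$ be a solution of \eqref{HJ} for the potential $V+\lambda\psi_{jk}$, minus $u$. These functions $\chi$ are uniformly Lipschitz. By (W2), every curve on $[s,t]$ satisfies
\begin{equation}\label{basic}
A_u(\gamma)+\int_s^t\big\{\lambda(\psi_k(\gamma)-\mu_k)+\Phi(\lambda\psi_k)\big\}\ge\chi(\gamma(t))-\chi(\gamma(s)).
\end{equation}
Apply this with $\lambda=\pm\sqrt\delta$ to the arcs of a $\delta$-loop. Its occupation measure $\nu$ then satisfies $|\nu_k-\mu_k|\le(K_k+C)\sqrt\delta$. So, for large $j$,
\begin{equation}\label{equi}
\|\nu-\mu\|_j\le C\rho_j^{-n-r}\sqrt\delta\qquad\mbox{if }\sqrt\delta\le a_j.
\end{equation}

\subsection{Second variation}
We vary a curve together with its clock. Put $\hat L(x,\xi,\tau):=\tau\LL(x,\xi/\tau)$. Then $\int\hat L(\gamma,\gamma',\tau)\,dt$ is the action of $\gamma$ traversed with the clock $ds=\tau\,dt$. A \emph{variation} on $[-T,T]$ is a triple $\zeta=(w,w',\beta)$, where $w$ is Lipschitz and vanishes at $\pm T$, and $\beta$ is bounded and measurable. An orbit in $\M$, in any $C^1$ parametrization with the corresponding clock, is critical for these variations, because it is an extremal of energy $h$. For $x\in\M$ write $x(t)=\phi_tx$ and
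$$\mathcal B_x(\zeta):=\int_{-T}^TD^2\hat L(x(t),x'(t),1)[\zeta,\zeta]\,dt.$$

Let two orbits $x(\cdot)$ and $y(\cdot)$ in $\M$ be close at some time. The implicit function theorem gives a $C^1$ function $s(t)$ such that $w(t):=y(s(t))-x(t)$ is orthogonal to $x'(t)$. It can be continued as long as $w$ is small. We call $w$ the \emph{displacement} of $y$ from $x$. Since $X$ is Lipschitz, differentiating the orthogonality relation gives
\begin{equation}\label{disp}
|(w,w',s'-1)|\le C_1|w|.
\end{equation}

Let $\|\cdot\|$ be the norm of $L^2(-T,T)$, and let $w^\perp$ be the component of $w$ orthogonal to $x'$. We call $x$ \emph{$(T,\kappa)$-stiff} if
$$\mathcal B_x(\zeta)\ge\kappa\|\zeta\|^2\qquad\mbox{for all variations with }\|\zeta\|\le2(C_1+1)\|w^\perp\|.$$

\begin{Lem}\label{stiff}
Let $\rho=\rho_j$ with $j$ large, and let $1\le T<R(C_0\rho)/2$. Outside a set of $\mu$-measure at most $C\kappa T\rho\sum_kK_{jk}$, every point of $\M$ is $(T,\kappa)$-stiff.
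\end{Lem}
\begin{proof}
Let $Y_{k,\lambda}(x)\ge0$ be the difference of the two sides of \eqref{basic} for the orbit of $x$ on $[-T,T]$. By invariance, $\int Y_{k,\lambda}\,d\mu=2T\Phi(\lambda\psi_k)$. Put $G_k:=\liminf\lambda^{-2}Y_{k,\lambda}$ along $\lambda=1/i\to0$, and $G:=\sum_kG_k$. Fatou's lemma gives
\begin{equation}\label{fatou}
\int G\,d\mu\le2T\sum_kK_k.
\end{equation}
Let $\zeta$ be a variation and $y\in\R$. Apply \eqref{basic} to the orbit varied by $\lambda y\zeta$, and expand to second order in $\lambda$. We obtain
$$G_k(x)+yS_k+\tfrac12y^2\mathcal B_x(\zeta)\ge0,\qquad S_k:=\int_{-T}^T\big\{D\psi_k(x(t))\cdot w+\beta\,(\psi_k(x(t))-\mu_k)\big\}dt.$$
Hence, wherever $G(x)<\infty$, we have $\mathcal B_x(\zeta)\ge0$ and
\begin{equation}\label{response}
\sum_kS_k^2\le2G(x)\,\mathcal B_x(\zeta).
\end{equation}

We bound the left-hand side from below. By \eqref{simple}, the times in $[-T,T]$ at which $x(t)\in{\rm supp}\,\psi_k$ form a set of diameter at most $C\rho$. As this holds for every $x$, we get $\mu_k\le C\rho/T$, and so $\sum_k\mu_k^2\le C\rho/T$. If the set of times is nonempty, pick $t_k$ in it and put
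$$\alpha_k:=(\rho k-x(t_k))\cdot w^\perp(t_k).$$
Otherwise put $\alpha_k:=0$. Extend $\zeta$ by zero, and let $\bar\zeta(t)$ be the mean of $|\zeta|$ over $[t-C\rho,t+C\rho]$. If $x(t)\in{\rm supp}\,\psi_k$, then
$$|w^\perp(t)|\le C\bar\zeta(t),\quad|w^\perp(t_k)-w^\perp(t)|\le C\rho\bar\zeta(t),\quad|(x(t)-x(t_k))\cdot w^\perp(t)|\le C\rho^2\bar\zeta(t).$$
Thus $\alpha_k=(\rho k-x(t))\cdot w^\perp(t)+O(\rho^2\bar\zeta(t))$, and \eqref{reproduce} gives
$$\sum_k\alpha_kD\psi_k(x(t))=w^\perp(t)+O(\rho\bar\zeta(t)),\qquad\sum_k\alpha_k\psi_k(x(t))=O(\rho\bar\zeta(t)).$$
Also $\sum_k\alpha_k^2\le C\rho\|\zeta\|^2$, because $\alpha_k^2\le C\rho\int_{|t-t_k|\le\rho}|\zeta|^2$ and these intervals have bounded overlap. Since $|\int\beta|\le\sqrt{2T}\|\zeta\|$, we conclude that
$$\sum_k\alpha_kS_k\ge\|w^\perp\|^2-C\rho\|\zeta\|^2.$$
For the variations in the definition of stiffness, the Cauchy-Schwarz inequality now gives $\sum_kS_k^2\ge\|\zeta\|^2/(C\rho)$. By \eqref{response}, $x$ is stiff whenever $G(x)\le1/(C\rho\kappa)$. The lemma follows from \eqref{fatou}.
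\end{proof}

\begin{Lem}\label{decay}
There is $C$ with the following property. Let $x_\ast$ be $(T,\kappa)$-stiff, with $T\ge1$ and $\kappa\le1$. Let $w$ be the displacement of an orbit $y$ from an orbit $x$ on $[-T,T]$. Assume that $|x(t)-x_\ast(t)|+|w(t)|\le\eta$ there, where $\eta^\theta\le\kappa/C$. Then
\begin{equation}\label{cacc}
\kappa\|\varphi w\|^2\le C\|\varphi'w\|^2
\end{equation}
for all Lipschitz functions $\varphi$ vanishing at $\pm T$, and
\begin{equation}\label{agmon}
\int_{-1}^1|w|^2\le Ce^{-\sqrt\kappa\,T/C}\int_{-T}^T|w|^2.
\end{equation}
\end{Lem}
\begin{proof}
Put $\zeta:=(w,w',s'-1)$, $\zeta_0:=(0,w,0)$ and $Z:=(x,x',1)$. Both $Z$ and $Z+\zeta$ are critical. Test both with the variation $\varphi^2\zeta+2\varphi\varphi'\zeta_0$ and subtract. With $\Sigma:=\int_0^1D^2\hat L(Z+y\zeta)\,dy$ and $\zeta_\varphi:=\varphi\zeta+\varphi'\zeta_0$, the result is
$$\int\Sigma[\zeta_\varphi,\zeta_\varphi]\,dt=\int\varphi'^{\,2}\,\Sigma[\zeta_0,\zeta_0]\,dt\le C\|\varphi'w\|^2.$$
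If $\|\varphi'w\|\ge\|\varphi w\|$, then \eqref{cacc} is trivial. Otherwise \eqref{disp} gives $\|\zeta_\varphi\|\le(C_1+1)\|\varphi w\|$. The component of $w$ orthogonal to $x_\ast'$ has length at least $|w|/2$, so stiffness applies to $\zeta_\varphi$. Since $\Sigma$ differs from $D^2\hat L(x_\ast,x_\ast',1)$ by $O(\eta^\theta)$, the left-hand side is at least $\frac\kappa2\|\zeta_\varphi\|^2$. This proves \eqref{cacc}.

Let $I(t):=\int_{-t}^t|w|^2$ and $l:=\sqrt{C/\kappa}$. A piecewise linear $\varphi$ in \eqref{cacc} gives $I(t+l)\ge2I(t)$ whenever $t+l\le T$. Iteration gives \eqref{agmon}.
\end{proof}

\subsection{Proof of the closing lemma}
\begin{proof}[Proof of Theorem \ref{closing}]
Suppose that the theorem fails. Then there are exponents $\sigma_0>\sigma_1>\sigma_2>r-3/2$ and arbitrarily large $j$ such that $\rho=\rho_j$ satisfies $R(C_0\rho)\ge\rho^{-\sigma_0}$. The symbol $o(1)$ refers to $j\to\infty$ along these values. Put
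$$T:=\rho^{-\sigma_1},\qquad\kappa:=\rho^{\sigma_2}/T,\qquad M:=j^2,\qquad\delta_\ast:=\exp\big(-\rho^{-(\sigma_1-\sigma_2)/4}\big).$$
Then $2MT<R(C_0\rho)$. By Lemma \ref{stiff} and Proposition \ref{trace} (ii), the $(T,\kappa)$-stiff points contain a set of measure $1-o(1)$. Since $\sqrt\kappa\,T=\rho^{-(\sigma_1-\sigma_2)/2}$, the factor in \eqref{agmon} is at most $\delta_\ast^3$. Note that $\delta_\ast$ is eventually smaller than any fixed power of $\rho$.

We use the scales $\eta:=\rho^{N_1}$, $\delta:=\eta^{N_2}$, $\delta':=\delta^{N_3}$ and one more integer $N$. The integers $N_1,N_2,N_3,N$ are chosen in this order, each sufficiently large, and independently of $j$. In particular $\eta^\theta=o(\kappa)$.

\medskip
\noindent{\it Step 1: Typical neighbors lie on almost the same orbit.}
Partition $\T^n$ into dyadic cubes of side $\delta$, and let $Q(x)$ be the cube containing $x$. Choose $x$ with law $\mu$, and then $y$ with law $\mu(\,\cdot\,|\,Q(x))$. We claim that, with probability $1-o(1)$,
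\begin{equation}\label{same}
|\phi_sy-x|\le\delta_\ast\qquad\mbox{for some }|s|\le C\delta.
\end{equation}

Consider the Markov chain $x_0,\dots,x_{M-1}$ in which $x_0$ has law $\mu$ and $x_{i+1}$ is drawn from $\mu(\,\cdot\,|\,Q(\phi_{2T}x_i))$. Every $x_i$ has law $\mu$. Let $z$ be the pseudo-orbit formed by the arcs $\phi_{[0,2T]}x_i$. Its total jump is at most $CM\delta\le\eta$. Let $\Xi$ be the pair of cubes containing its endpoints, and let $\tilde z$ be a conditionally independent copy of $z$ given $\Xi$.

Take a bump $\psi_k$ of scale $\eta$ and $\lambda=\sqrt\delta$. Summing \eqref{basic} over the arcs shows that
$$Y:=\lambda\int_z(\psi_k-\mu_k)+2MT\Phi(\lambda\psi_k)-\chi(z(2MT))+\chi(z(0))+CM\delta\ge0.$$
By stationarity, $\EE Y\le CMT(K_k+1)\delta$. The two values of $\chi$ are determined by $\Xi$ up to $C\delta$. Therefore
$$\EE\sum_k\Big|\int_z\psi_k-\int_{\tilde z}\psi_k\Big|\le CMT\eta^{-n-r}\sqrt\delta\le\eta^2.$$
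If $z$ has a point farther than $C\eta$ from the image of $\tilde z$, it spends time $\eta$ in a region covered only by bumps that $\tilde z$ misses. The sum is then at least $\eta$. So, with probability at least $1-\eta$, the path $z$ lies in the $C\eta$-neighborhood of $\tilde z$.

The mutual information of $z$ and $\tilde z$ is at most the entropy of $\Xi$, which is at most $2n\log(1/\delta)\le Cj$. By the chain rule, there is $i\ge1$ such that
$$I(x_i;\tilde z\,|\,x_0,\dots,x_{i-1})\le Cj/(M-1)=o(1).$$
Given $x_0,\dots,x_{i-1}$, draw $y$ from the same conditional law as $x_i$, independently of everything else. By Pinsker's inequality, the laws of $(x_i,\tilde z)$ and $(y,\tilde z)$ are $o(1)$-close in total variation. Hence, with probability $1-o(1)$, both $\phi_{[0,2T]}x_i$ and $\phi_{[0,2T]}y$ lie in the $C\eta$-neighborhood of $\tilde z$. The pair $(x_i,y)$ has the law of the pair $(x,y)$ in the claim, and we rename $x_i$ as $x$.

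On this event, let $w$ be the displacement of $y$ from $x$, with $s(0)=O(\delta)$. On $[0,1]$ we have $|w|\le C\delta$. Suppose that $|w|\le\rho$ up to a time $t\in[1,T]$. Then $s(t)\in[0,2T]$, so $x(t)$ and $y(s(t))$ are $C\eta$-close to points $\tilde z(t_1)$ and $\tilde z(t_2)$. These two points are $2\rho$-close. By \eqref{simple}, $t':=t_2-t_1$ is $O(\rho)$, whence
$$w(t)=x(t+t')-x(t)+O(\eta)=t'x'(t)+O(t'^{\,2}+\eta).$$
As $w(t)\perp x'(t)$, we get $t'=O(\eta)$ and $|w(t)|\le C\eta$. By continuity, $|w|\le C\eta$ on all of $[0,T]$.

The same argument for the reversed flow gives $|w|\le C\eta$ on $[-T,0]$ with probability $1-o(1)$. If $x$ is also $(T,\kappa)$-stiff, then \eqref{disp} and \eqref{agmon} give
$$|w(0)|^2\le C\int_{-1}^1|w|^2\le CT\delta_\ast^3\le\delta_\ast^2.$$
This proves \eqref{same}.

\medskip
\noindent{\it Step 2: The function $R$ is almost constant over a long range of scales.}
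Let $Q^\ast$ be the cube concentric with $Q$ and larger by a suitable fixed factor. Then $\sum_Q\mu(Q^\ast)\le C$. By Step 1 we can therefore choose $x$, with $Q=Q(x)$, such that
$$\mu(Q)\ge\delta^n/10,\qquad\mu(Q^\ast)\le C\mu(Q),\qquad\mu(S)\ge\mu(Q)/2,$$
where $S$ is the set of $y\in Q\cap\M$ satisfying \eqref{same}. By \eqref{simple}, an orbit arc of duration $R(2\delta_\ast)/2$ spends time at most $C\delta$ in $S$. By the invariance of $\mu$,
$$R(2\delta_\ast)\le C\delta/\mu(Q).$$

Conversely, consider a $\delta'$-loop of period $P$. By \eqref{equi}, its occupation measure is within $\delta^{n+1}$ of $\mu$ in the norm of scale $\delta$. Since $\mu(Q)>\delta^{n+1}$, the loop meets the support of a bump which meets $Q$. It then spends time at least $\delta$ in a region where the bumps supported in $Q^\ast$ add up to $1$. Thus $\delta/P\le\mu(Q^\ast)+\delta^{n+1}\le C\mu(Q)$. Altogether,
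$$R(2\delta_\ast)\le CR(\delta'),\qquad R(2\delta_\ast)\le1/\delta'.$$
For bounded $i$, all the numbers $(\delta')^{N^i}$ exceed $2\delta_\ast$. By the pigeonhole principle one of them, say $d$, with $i$ bounded independently of $j$, satisfies
\begin{equation}\label{stall}
R(d^N)\le\tfrac54R(d),\qquad R(d)\le1/d.
\end{equation}
In particular, $\delta_\ast$ is eventually smaller than any fixed power of $d$.

\medskip
\noindent{\it Step 3: The jumps can be reduced to zero.}
Put $\alpha:=1/(4(n+r))$. We show that, for large $j$,
\begin{equation}\label{improve}
0<d'\le d^N,\quad R(d')\le\tfrac32R(d)\quad\Longrightarrow\quad R(d'/2)\le R(d')+(d')^{\alpha/3}.
\end{equation}
Starting from \eqref{stall} and iterating, we then get $R(2^{-i}d^N)\le\frac32R(d)$ for all $i$. This contradicts $R\to\infty$ and proves the theorem.

Take a $d'$-loop $z$ of period $P\le R(d')+d'$. Then $R(d)\le P<2R(d)\le2/d$. Any two points of $z$ are joined by an arc of duration less than $R(d)$. So \eqref{simple} gives
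\begin{equation}\label{embedded}
|z(t)-z(t')|\le d/2\quad\Longrightarrow\quad{\rm dist}(t-t',P\Z)\le C\big(d'+|z(t)-z(t')|\big).
\end{equation}
Let $\eta_1$ be a dyadic scale comparable to $(d')^\alpha$, and let $l:=\lceil\log^2d'\rceil$. By \eqref{equi}, the complement of the $C_0\eta_1$-neighborhood of $z$ has measure at most $C(d')^{1/4}$. An orbit which leaves the $2C_0\eta_1$-neighborhood spends time at least $\eta_1/C$ in this complement. Hence, outside a set of measure $ClP(d')^{1/4}/\eta_1=o(1)$, the orbit of $x$ stays in the $2C_0\eta_1$-neighborhood for $|t|\le lP$.

For such an $x$ and each integer $i$ in this range, choose $t_i$ with $|x(i)-z(t_i)|\le C\eta_1$. Following both paths for unit time and using \eqref{embedded}, we find $t_{i+1}=t_i+1+O(\eta_1)$ modulo $P$. Thus $|x(t)-z(t_0+t)|\le ClP\eta_1$. Since $N$ is large,
\begin{equation}\label{laps}
|x(t)-x(t')|\le\eta_2:=(d')^{\alpha/2}\qquad\mbox{if }|t|,|t'|\le lP\mbox{ and }t-t'\in P\Z.
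\end{equation}

Put $\kappa':=d^{r+1}\le\kappa$, so that $\eta_2^\theta=o(\kappa')$. Apply Lemma \ref{stiff} at the largest dyadic scale not exceeding $d/C_0$. This is allowed because $P/4<R(d)/2$. It shows that the $(P/4,\kappa')$-stiff points contain a set of measure $1-o(1)$. Put $\tau_i:=iP/8$. We can choose $x$ satisfying \eqref{laps} so that each of $x(\tau_0),\dots,x(\tau_7)$ is both $(T,\kappa)$-stiff and $(P/4,\kappa')$-stiff.

Let $w$ be the displacement of $x(\cdot+P)$ from $x(\cdot)$. By \eqref{laps} it is defined for $|t|\le lP/2$, with $|w(t)|+|s(t)-t|\le C\eta_2$. Again by \eqref{laps}, Lemma \ref{decay} applies around each $\tau_i$ with $|i|\le l+1$, for both kinds of stiffness. The reference point is $x(\tau_{i\bmod8})$.

Put $I_i:=\int_{\tau_i}^{\tau_{i+1}}|w|^2$. Use \eqref{cacc} with the parameters $(P/4,\kappa')$ and a function $\varphi$ which equals $1$ on $[\tau_i,\tau_{i+1}]$ and falls to $0$ in unit time. Then use \eqref{agmon} with the parameters $(T,\kappa)$ at $\tau_i$ and at $\tau_{i+1}$. Since $T\le P/8$, we obtain
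$$\kappa'I_i\le C\delta_\ast^3\,(I_{i-1}+I_i+I_{i+1})\qquad(|i|\le l).$$
As $\delta_\ast=o(\kappa')$, this gives $I_i\le\frac14(I_{i-1}+I_{i+1})$. Hence $I_0\le2^{-l}P$, and
$$|w(0)|^2\le CI_0\le(d'/2)^2.$$
The orbit of $x$ on $[0,P+s(0)]$ is therefore a $(d'/2)$-loop, of period at most $R(d')+d'+C\eta_2$. This proves \eqref{improve}.
\end{proof}

\section{Error estimate in the vanishing discount process}
\subsection{Stability of the Mather measure}
Fix $\sigma>r-3/2$ and $q>(r+1)/2$, and let $V$ satisfy the conclusions of Proposition \ref{trace}. For holonomic $\nu$ we have $E(\nu)+\lambda(\nu_k-\mu_k)+\Phi(\lambda\psi_k)\ge0$. Hence $|\nu_k-\mu_k|\le K_k\lambda+E(\nu)/\lambda$ for $0<\lambda\le a_j$. Sum over a set $S$ of indices and optimize in $\lambda$. For large $j$ this gives
\begin{equation}\label{cells}
\sum_{k\in S}|\nu_{jk}-\mu_{jk}|\le2j^2\sqrt{|S|E(\nu)/a_j}.
\end{equation}
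If the optimal $\lambda$ exceeds $a_j$, the right-hand side exceeds $2$, so the bound still holds.

By Theorem \ref{closing}, for each $\delta\in(0,1]$ there is a $\delta$-loop $\Gamma(\delta)$ of period $P\le C\delta^{-\sigma}$. Lemma \ref{glue} turns it into a closed curve whose occupation measure has $E\le C\delta^2/P$. Let $S_j(\delta)$ be the set of indices of the bumps of level $j$ whose supports meet this curve. It has at most $CP/\rho_j$ elements. By \eqref{cells}, for all large $j$ and all $\delta\in(0,1]$,
\begin{equation}\label{tail}
|S_j(\delta)|\le C\delta^{-\sigma}/\rho_j,\qquad\sum_{k\notin S_j(\delta)}\mu_{jk}\le Cj^2\frac{\delta}{\sqrt{\rho_ja_j}}\le\frac14\,\delta\rho_j^{-q}.
\end{equation}

\begin{Rem}
Take $\delta=j^{-2}\rho_j^q$ in \eqref{tail} and apply the Borel-Cantelli lemma. It follows that $\mu$ is almost surely carried by a set of Hausdorff dimension at most $1+(r+1)(2r-3)/4$. This bound is independent of $n$, and it is less than $2$ in the range of {\rm(A)}.
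\end{Rem}

\begin{Prop}\label{stable}
Almost surely, the following hold for all large $j$ and all holonomic $\nu$.
\begin{enumerate}[{\rm(i)}]
\item $\|\nu-\mu\|_j\le C\rho_j^{-q}E(\nu)^{1/(2+\sigma)}$.
\item If $\sigma<1$, then $\|\nu-\mu\|_j\le C\rho_j^{-b/2}E(\nu)^{1/2}$, where $b:=q(2+\sigma)$.
\end{enumerate}
\end{Prop}
\begin{proof}
We may assume that $0<E:=E(\nu)\le1$. Put
$$\Delta:=\tfrac12\|\nu-\mu\|_j=\sum_k(\mu_k-\nu_k)_+=\sum_k(\nu_k-\mu_k)_+.$$

(i) By \eqref{cells} and \eqref{tail}, $\Delta\le C\rho_j^{-q}(\delta+\sqrt{\delta^{-\sigma}E})$. Take $\delta=E^{1/(2+\sigma)}$.

(ii) Here the bumps of small mass need a finer treatment. For dyadic $m\le1$ put
$$\mathcal N:=j\rho_j^{-1-q\sigma},\qquad F(m):=\min\{1,(m\mathcal N)^{1/(1+\sigma)}\}.$$
Since $\sigma<1$, we have $\sum_mF(m)/\sqrt m\le C\sqrt{\mathcal N}$. Taking $\delta=F(m)\rho_j^q$ in \eqref{tail} shows that, for large $j$ and all $m$,
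\begin{equation}\label{rare}
\sum_k\min\{\mu_k,m\}\le F(m).
\end{equation}

Let $\CC_m$ be the set of holonomic measures $\nu$ with $\sum_k\min\{\nu_k,m\}\le5F(m)$. This set is not random. Let $p_k$ and $D_k^m$ be the quantities of Section 2.3 for $\CC=\CC_m$. Then $\sum_kp_k^m\le5F(m)$ almost surely, so Lemma \ref{weak} gives $\sum_k\PP(D_k^m>y)\le CF(m)/y$. Therefore
$$\EE\sum_k\big(\sqrt{D_k^m}-\sqrt m\big)_+\le CF(m)/\sqrt m.$$
By the Borel-Cantelli lemma, almost surely, for all large $j$,
\begin{equation}\label{sqrtD}
\sum_m\sum_k\big(\sqrt{D_k^m}-\sqrt m\big)_+\le j^2\sqrt{\mathcal N}.
\end{equation}

By \eqref{rare}, $\mu$ belongs to $\CC_m$. It is a minimizer in that class, so $p_k(\omega)=\mu_k$ almost surely. Suppose that $\nu\in\CC_m$ and $\mu_k\le m$. For every $\lambda>0$, concavity gives
$$E+a_j\lambda\nu_k\ge a_j\lambda\,p_k(\omega+\lambda e_k)\ge a_j\lambda\big(\mu_k-\lambda\max\{D_k^m,m\}\big).$$
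For $\lambda\ge1$ the last inequality holds simply because $p_k\ge0$. Optimizing in $\lambda$,
\begin{equation}\label{onesided}
\mu_k-\nu_k\le2\sqrt{\max\{D^m_k,m\}\,E/a_j}.
\end{equation}

Now let $\nu$ be arbitrary, with $\Delta>0$. Sort the indices into the groups $m/2<\mu_k\le m$. By \eqref{rare}, the group $m$ has at most $2F(m)/m$ elements. Also by \eqref{rare}, all the groups with $F(m)<\Delta/4$ together have $\mu$-mass at most $\Delta/4$. If instead $F(m)\ge\Delta/4$, then
$$\sum_k\min\{\nu_k,m\}\le F(m)+\Delta\le5F(m),$$
so $\nu\in\CC_m$ and \eqref{onesided} applies. Summing over these groups and using \eqref{sqrtD}, we get
$$\tfrac34\Delta\le2\sqrt{E/a_j}\,\Big(\sum_m2F(m)/\sqrt m+j^2\sqrt{\mathcal N}\Big)\le Cj^2\sqrt{\mathcal NE/a_j}.$$
This implies (ii), because $2q>r+1$.
\end{proof}

\subsection{Error estimate for every $r>2$}
Normalize the solution $v$ of \eqref{HJ} by $\int v\,d\mu=0$. Let $\gamma:(-\infty,0]\to\T^n$ have bounded speed and $\gamma(0)=x$, and put $A(T):=A_v(\gamma|_{[-T,0]})$. Integration by parts gives
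\begin{equation}\label{parts}
\int_{-\infty}^0e^{\ep s}\LL(\gamma,\gamma')\,ds-v(x)=\int_0^\infty\ep e^{-\ep T}\Big\{A(T)-\ep\int_{-T}^0v(\gamma)\,ds\Big\}dT.
\end{equation}
By (W2), a curve with $A\equiv0$ bounds $v^\ep(x)-v(x)$ from above, and a minimizer for $v^\ep(x)$ gives equality.

The function $v$ need not be $C^{1,1}$. However, by \eqref{vu},
\begin{equation}\label{sandwich}
u\le v\le u+g,
\end{equation}
where $g\in C^{1,1}$ is a multiple of the square of Whitney's regularized distance to $\M$. Both $u$ and $u+g$ have mean zero with respect to $\mu$. So bounds on time integrals of $C^{1,1}$ functions of mean zero carry over to $v$.

\begin{Thm}\label{algebraic}
Let $r>2$. Almost surely, $\|v^\ep-v^\ast\|_{C^0(\T^n)}=O(\ep^\gamma)$ for every $\gamma<\gamma_r$.
\end{Thm}
\begin{proof}
Let $0<\gamma<\gamma_r$. We can choose $\sigma$, $q$ and $\alpha\le1$ with $\alpha q<2$ and $\gamma=\alpha/(2+\sigma)$. Since $\|\nu-\mu\|_j\le2$, Proposition \ref{stable} (i) gives $\|\nu-\mu\|_j\le C\rho_j^{-\alpha q}E(\nu)^\gamma$. By \eqref{expand} and \eqref{sandwich},
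$$\Big|\int v\,d\nu\Big|\le CE(\nu)^\gamma$$
for all holonomic $\nu$. Close the curve in \eqref{parts}, restricted to $[-T,0]$, by a segment traversed in unit time. The resulting closed curve has action at most $A(T)+C$. Hence the inner integral in \eqref{parts} is bounded in absolute value by
$$C(1+T)^{1-\gamma}\big(1+A(T)^\gamma\big).$$
For $A\equiv0$ this gives $v^\ep-v\le C\ep^\gamma$. For any curve, Young's inequality bounds the expression in braces from below by
$$-C\ep(1+T)^{1-\gamma}-C\ep^{1/(1-\gamma)}(1+T).$$
This gives $v^\ep-v\ge-C\ep^\gamma$. In particular $v=v^\ast$.
\end{proof}

\subsection{Linear error estimate}
Now let $2<r\le25/12$. Then $(r+1)(2r+1)<16$, so we can choose $\sigma<1$ and $q$ such that
$$b=q(2+\sigma)<4,\qquad p:=q\sigma<1.$$
By Proposition \ref{stable} (ii), \eqref{expand} and Lemma \ref{glue}, the following holds almost surely. If $\|f\|_{C^{1,1}}\le1$ and $\int f\,d\mu=0$, then every cycle of duration $T$ satisfies
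\begin{equation}\label{cycle}
\Big|\int_{\rm cycle}f\,dt\Big|\le C\sqrt{T(A+J^2)}.
\end{equation}
Closing a long curve with a single jump would give only a bound of order $\sqrt T$. We avoid this loss by closing it at all scales.

\begin{Prop}\label{birkhoff}
Almost surely there is $C$ such that, for all $f\in C^{1,1}(\T^n)$ and all absolutely continuous $\gamma:[0,T]\to\T^n$,
$$\Big|\int_0^Tf(\gamma)\,dt-T\int f\,d\mu\Big|\le C\|f\|_{C^{1,1}}\Big(1+\sqrt{TA_v(\gamma)}\Big).$$
\end{Prop}
\begin{proof}
We may assume that $T\ge1$, $\|f\|_{C^{1,1}}\le1$ and $\int f\,d\mu=0$. Fix a large level $j_1$. For $j\ge j_1$ let $\Gamma_j:=\Gamma(\rho_j^q)$, whose period is $P_j\le C\rho_j^{-p}$. For $j>j_1$ let $U_j$ be the union of the supports of the bumps indexed by $S_j(\rho_j^q)$, and put $U_{j_1}:=\T^n$. Every point of $U_j$ is within $C\rho_j$ of $\Gamma_j$. By \eqref{tail}, $\mu(U_j)\ge3/4$, so $U_j$ meets $U_{j+1}$. Hence there are parameters $y_j,y_j'$ with
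$$|\Gamma_j(y_j)-\Gamma_{j+1}(y_j')|\le C\rho_j.$$
Let $\chi_j$ be a primitive of $f\circ\Gamma_j$ on $[0,P_j)$. Choose the additive constants so that $\chi_{j+1}(y_j')=\chi_j(y_j)$. By \eqref{cycle}, the integral of $f$ over one lap of $\Gamma_j$ is $O(\rho_j^{1-p/2})$. So the integral over an arc of at most two laps equals the increment of $\chi_j$, up to an error of this order.

Define nested intervals $[s_j,t_j]$ as follows. Start with $[s_{j_1},t_{j_1}]=[0,T]$, and let $s_{j+1},t_{j+1}$ be the first and last times in $[s_j,t_j]$ at which $\gamma\in U_{j+1}$. Stop at the first level $l$ at which there is no such time or $\rho_l^{-p}\ge T$. This cuts $\gamma$ into pieces: $[s_j,s_{j+1}]$ and $[t_{j+1},t_j]$, of level $j<l$, and $[s_l,t_l]$, of level $l$. Attach to each of $s_j$ and $t_j$ a parameter of $\Gamma_j$ whose point is $C\rho_j$-close to $\gamma(s_j)$ or $\gamma(t_j)$, respectively.

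Consider a piece of level $j$, with duration $\tau$, on which $A_v$ has the value $A'$. Its endpoints are $C\rho_j$-close to $\M$. By \eqref{vu}, its value of $A_u$ is at most $A'+C\rho_j^2$. Complete the piece to a cycle as follows. Jump to the attached points and travel along $\Gamma_j$ and $\Gamma_{j+1}$, changing loops at $y_j,y_j'$. For $j=l$ use only $\Gamma_l$. Add a lap if this is needed to reach duration $1$. The cycle has duration at most $\tau+C\rho_j^{-p}$ and total jump at most $C\rho_j$. By \eqref{cycle}, the integral of $f$ over the piece equals the difference of the primitives at the two attached parameters, up to an error
\begin{equation}\label{piece}
C\sqrt{(\tau+\rho_j^{-p})(A'+\rho_j^2)}.
\end{equation}

We claim that
\begin{equation}\label{duration}
\tau\le C\rho_j^{-p}+C\rho_j^{-b}(A'+\rho_j^2).
\end{equation}
Suppose that $\tau$ exceeds a large multiple of $\rho_j^{-p}$. Then, by construction, the interior of the piece avoids $U_{j+1}$. So the closed curve given by Lemma \ref{glue} spends at most a quarter of its time in $U_{j+1}$. Its occupation measure $\nu$ therefore has $\|\nu-\mu\|_{j+1}\ge1/2$, while $E(\nu)\le C(A'+\rho_j^2)/\tau$. Proposition \ref{stable} (ii) gives \eqref{duration}.

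If $A'\le\rho_j^2$, then by \eqref{duration} the error \eqref{piece} is at most $C(\rho_j^{1-p/2}+\rho_j^{2-b/2})$, which is summable in $j$. Otherwise it is at most $C\sqrt{(\tau+\rho_j^{-p})A'}$. There are at most two pieces of each level, and
$$\sum\tau=T,\qquad\sum A'=A_v(\gamma),\qquad\sum_{j\le l}\rho_j^{-p}\le CT.$$
By the Cauchy-Schwarz inequality, the errors add up to at most $C(1+\sqrt{TA_v(\gamma)})$. The values of the primitives telescope to a difference of two values of $\chi_{j_1}$, which is bounded.
\end{proof}

\begin{Thm}\label{linear}
Let $2<r\le25/12$. Almost surely there is $C$ such that, for all small $\ep>0$,
$$C^{-1}\ep\le\|v^\ep-v^\ast\|_{C^0(\T^n)}\le C\ep.$$
\end{Thm}
\begin{proof}
By Proposition \ref{birkhoff} and \eqref{sandwich}, the inner integral in \eqref{parts} is bounded in absolute value by $C(1+\sqrt{TA(T)})$. For a curve with $A\equiv0$ this gives $v^\ep-v\le C\ep$. For any curve, the expression in braces is at least
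$$A(T)-C\ep-C\ep\sqrt{TA(T)}\ge-C\ep-C^2\ep^2T/4.$$
Integrating against $\ep e^{-\ep T}dT$ gives $v^\ep-v\ge-C\ep$. This proves the upper bound, with $v=v^\ast$.

For the lower bound, recall that
$$v^\ep(\gamma(0))-v^\ep(\gamma(-T))\le\int_{-T}^0\{\LL(\gamma,\gamma')-\ep v^\ep(\gamma)\}\,ds,$$
with equality along the minimizers for $v^\ep$. Let $\gamma_1$ be a curve ending at $x$ with $A_v=0$, and let $\gamma_2$ be a minimizer for $v^\ep(x)$. Comparing with (W2), we get
$$\ep\int_{-T}^0v^\ep(\gamma_1)\le2\|v^\ep-v\|_{C^0},\qquad\ep\int_{-T}^0v^\ep(\gamma_2)\ge-2\|v^\ep-v\|_{C^0}.$$
Both curves have bounded speed and the functions $v^\ep$ are uniformly Lipschitz. Hence
$$\ep T\big(|v^\ep(x)|-CT\big)\le2\|v^\ep-v\|_{C^0}.$$
If $v(x)\ne0$ for some $x$, a small fixed $T$ gives the lower bound. If $v\equiv0$, then $V-H(\cdot,c)$ is constant. This event has probability zero, since it can hold for at most one value of any single coefficient $\omega_{jk}$ when the others are frozen.
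\end{proof}

\begin{Rem}
The function $v^\ep$ depends continuously on $(c,V)$, so the properties in Theorems \ref{algebraic} and \ref{linear} are Borel in $(c,V)$. As $V_0$ was arbitrary, {\rm(A)} and {\rm(B)} follow. By Fubini's theorem, a prevalent $V$ also has these properties for Lebesgue almost every $c\in\R^n$, with constants depending on $c$.
\end{Rem}

\end{document}
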